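\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Causal tuplewise independent sequences]{Causal $N$-tuplewise independent sequences without central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stationary sequence is causal if each term is a fixed function of the past of an i.i.d.\ sequence. Bradley constructed a causal sequence of signs, with trivial double tail, which is $5$-tuplewise independent and does not obey the central limit theorem. He left open the existence of $N$-tuplewise independent examples for $N\ge6$. We construct them for every $N$ and every non-degenerate marginal law of finite variance. In particular, there are two-state Bernoulli counterexamples of every order. Our coding is finitary, and the tail of its length is $O(n^{-1/2})$. When $N\ge4$ this rate is optimal, since approximation by local functions at rate $o(n^{-1/2})$ restores the central limit theorem. When $N\in\{2,3\}$, the critical exponent for such approximations is $1$ instead of $1/2$. The construction also answers negatively a second question of Bradley, about a theorem of Dehling, Denker and Philipp.
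\end{abstract}

\maketitle

\section{Introduction and results}

Stationary pairwise independent sequences violating the central limit theorem (CLT) were constructed by Janson \cite{Jan}. More generally, a sequence $X=(X_t)_{t\in\Z}$ is called $N$-tuplewise independent if any $N$ of its terms are independent. Bradley \cite{Br89,Br07} gave an absolutely regular stationary counterexample with $N=3$. For arbitrary $N$, Pruss \cite{Pr} found a non-stationary counterexample, Bradley and Pruss \cite{BP} a stationary ergodic one, and Weakley \cite{We} one which is mixing in the sense of ergodic theory. Arbitrary symmetric marginals are obtained in \cite{We2}, and general marginals are considered for $N\le3$ in \cite{ABLOW,BLO,Ra}. On the other hand, a stationary, square integrable, $4$-tuplewise independent sequence which is strongly mixing in the sense of Rosenblatt obeys the CLT \cite{Br07}.

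This paper is concerned with functions of i.i.d.\ sequences. We say that $X$ is a \emph{coding} of an i.i.d.\ sequence $\eta=(\eta_t)_{t\in\Z}$ if $X_t=f((\eta_{t+i})_{i\in\Z})$ for a measurable function $f$. The coding is \emph{causal} if it has the form
$$
X_t=f(\eta_t,\eta_{t-1},\eta_{t-2},\dots).
$$
A causal coding is \emph{finitary}, with \emph{coding length} $R$, if $R$ is an almost surely finite random variable such that, for all $n$, both $\{R\le n\}$ and $X_0\one_{\{R\le n\}}$ are measurable with respect to $\sigma(\eta_{-n},\dots,\eta_0)$, up to null sets. The \emph{double tail} of $X$ is the $\sigma$-field $\bigcap_{n}\sigma(X_t:|t|\ge n)$.

Following a suggestion of Aaronson and Weiss to look for Bernoulli examples, Bradley \cite[Theorem 1.1]{Br10} constructed a causal $5$-tuplewise independent sequence of symmetric signs, with trivial double tail, whose normalized sums have no normal limit along any subsequence. He stated the case $N\ge6$ as an open problem, and noted that neither his method nor that of \cite{BP} seemed able to produce even a finite-state Bernoulli example. We solve this problem.

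The constructions of \cite{Pr,BP,Br10} impose parity constraints on the signs of blocks. We use Gaussian moments instead. First, we split a white noise into dyadic layers, and build each layer causally from bounded variables whose first moments are Gaussian. This gives a sequence $(V_t)$ which has the mixed moments of a Gaussian white noise up to order $N$, and yet satisfies $|V_1+\dots+V_n|\le M\sqrt n$ for a deterministic $M$. Then we draw the $X_t$ conditionally independently, from laws which are affine functions of the $V_t$. The identities between moments become exact independence, while the deterministic bound forbids a normal limit. Finally, the layer of scale $2^k$ has amplitude $O(2^{-k/2})$, so $X_t$ needs to consult it only with a probability of that order. This is the origin of the rate $n^{-1/2}$.

In the sequel $S_n=X_1+\dots+X_n$, and $G$ is a standard normal variable. A coding is always strictly stationary and ergodic.

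\medskip
\noindent{\it Counterexamples of every order.}

\begin{theorem}\label{main}
Let $m\ge2$ be an integer, $\varepsilon\in(0,1)$, and $\nu$ a probability measure on $\R$ with mean $0$ and variance $1$. There exists a causal coding $X$ with marginal law $\nu$ such that:
\begin{enumerate}
\item $X$ is $(2m-1)$-tuplewise independent.
\item The coding is finitary and $\P(R>n)\le Cn^{-1/2}$ for all $n\ge1$, where $C$ is an absolute constant.
\item The double tail of $X$ is trivial. Moreover, the law of $X_0$ given $(X_t)_{t\ne0}$ has a density with respect to $\nu$ taking values in $[1-\varepsilon,1+\varepsilon]$.
\item There is $\delta>0$ such that every subsequence of $(S_n/\sqrt n)$ has a further subsequence converging in law to a variable $Z$ with
$$
\E(Z^j)=\E(G^j)\quad(1\le j\le 2m-1),\qquad \E(Z^{2m})\le\E(G^{2m})-\delta.
$$
In particular $Z$ is neither constant nor normal. If $\nu$ has bounded support, then $\limsup_n\E\big((S_n/\sqrt n)^{2m}\big)\le\E(G^{2m})-\delta$.
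\item If $m$ is even and $\varepsilon$ is smaller than a constant $\varepsilon_0(m)>0$, then
$$
\liminf_{n\to\infty}\E|S_n|/\sqrt n>\sqrt{2/\pi}.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
When $\nu$ is uniform on $\{-1,1\}$, the case $m=3$ contains \cite[Theorem 1.1]{Br10}, and the cases $m\ge4$ answer the question raised after that theorem. By convergence of types, no other affine normalization of $S_n$ has a non-degenerate normal limit along a subsequence. As in \cite{BP,Br10}, the law of $Z$ may depend on the subsequence; we do not claim convergence of the whole sequence.
\end{remark}

\begin{remark}
Dehling, Denker and Philipp \cite[Theorem 4]{DDP} proved the CLT for centered, stationary, strongly mixing sequences such that $\E(S_n^2)/n$ is slowly varying and $\limsup_n\|S_n\|_2/(\sqrt{\pi/2}\,\E|S_n|)\le1$. Bradley \cite[Section 1]{Br10} asked whether strong mixing can be replaced there by $5$-tuplewise independence, causality and triviality of the double tail. Property (5) with $m=4$ shows that it cannot, and larger even values of $m$ show that no higher order of independence would help.
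\end{remark}

\medskip
\noindent{\it The critical rate when $N\ge4$.}

\smallskip
For a coding which need not be causal or finitary, put $\mathcal F_n=\sigma(\eta_t:|t|\le n)$ and
$$
\theta(n)=\inf\big\{\E\min(1,|X_0-Y|):\ Y\text{ is }\mathcal F_n\text{-measurable}\big\}.
$$
In the finitary case $\theta(n)\le\P(R>n)$. Thus the sequences of Theorem~\ref{main} satisfy $\theta(n)=O(n^{-1/2})$. The next result shows that for $m\ge3$ neither this estimate nor property (2) can be improved to $o(n^{-1/2})$.

\begin{theorem}\label{four}
Let $X$ be a $4$-tuplewise independent coding with $\E(X_0)=0$, $\E(X_0^2)=1$ and $\theta(n)=o(n^{-1/2})$. Then $S_n/\sqrt n$ converges in law to $G$. If moreover $\E(X_0^4)<\infty$, the linear interpolation of $j/n\mapsto S_j/\sqrt n$ converges in law in $\mathcal C([0,1])$ to the standard Brownian motion.
\end{theorem}

\medskip
\noindent{\it The critical rate when $N\in\{2,3\}$.}

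\begin{theorem}\label{three}
For every $\alpha\in(1/2,1)$ there is a causal $3$-tuplewise independent sequence of symmetric signs such that $\theta(n)=O(n^{-\alpha})$ and $S_n/\sqrt n$ converges in law to $\sigma G$ for some $\sigma\in(0,1)$, although $\E(S_n^2)=n$.
\end{theorem}

\begin{remark}
If $Y$ is a bounded centered coding with $\sum_n\E|Y_0-\E(Y_0|\mathcal F_n)|<\infty$, then $n^{-1/2}(Y_1+\dots+Y_n)$ is asymptotically normal with variance $\sum_{t}\E(Y_0Y_t)$; see \cite[Section 18.6]{IL}. With the truncation used in Section~\ref{sec4}, it follows that $S_n/\sqrt n$ converges in law to $G$ for every standardized pairwise independent coding such that $\sum_n\theta(n)<\infty$. Consequently, for the convergence of $S_n/\sqrt n$ to $G$, the critical exponent of $\theta$ is $1$ when $N\in\{2,3\}$. It drops to $1/2$ at $N=4$ and keeps this value for all larger $N$. Limit theorems for finitary codings without tuplewise independence can be found in \cite{BKP}.
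\end{remark}

\begin{remark}
Several ingredients of the proof of Theorem~\ref{main} are known. Inequality (\ref{haar}) below is a discrete form of Ciesielski's estimate for Schauder series \cite{Ci}. Non-Gaussian coefficients are used in such series to imitate Brownian motion in \cite{BDK}. The filters $\psi_k$ form the usual undecimated Haar filter bank, markers are a standard tool in finitary coding, and the random choice of a layer is in the spirit of Kalikow's decomposition \cite{Kk}. Conditionally independent sampling is used in \cite{ABLOW,BLO} to prescribe the marginal, with limits of the same form as in Lemma~\ref{char}.
\end{remark}

\subsection*{A link with entropy}
By Ornstein's theory \cite{Or}, a non-constant finite-valued coding is isomorphic to the Bernoulli shift of the same entropy. By Sinai's theorem (see \cite{Or}), an ergodic automorphism of a Lebesgue probability space with entropy $h>0$ has every Bernoulli shift of entropy less than $h$ as a factor. Apply Theorem~\ref{main} to a two-point law $\nu$ whose Shannon entropy is less than $h$. We find that every ergodic automorphism of positive entropy admits, for each $N$, a set $A$ of measure in $(0,1)$ whose iterates are $N$-tuplewise independent, while the standardized ergodic sums of $\one_A$ have no normal limit along any subsequence.

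\smallskip
Section~\ref{sec2} contains the construction and the proof of Theorem~\ref{main}. Sections~\ref{sec4} and~\ref{sec3} deal with Theorems~\ref{four} and~\ref{three}.

\section{Proof of Theorem~\ref{main}}\label{sec2}

Intervals are intervals of integers in this section. For $\alpha\in(0,1)$, splitting the sum at $2^k=n$ gives
\begin{equation}\label{sum}
\sum_{k\ge1}2^{-\alpha k}\min(1,2^k/n)\le C_\alpha n^{-\alpha}\qquad(n\ge1),
\end{equation}
and one can take $C_{1/2}=7$.

Let $H_r$ be the monic Hermite polynomial of degree $r$ associated with the law of $G$. Gauss quadrature \cite[Section 3.4]{Sz} provides a probability measure $\gamma$, carried by the zeros of $H_m$, whose moments agree with those of $G$ up to order $2m-1$. The monic polynomial $H_m^2$ vanishes $\gamma$-almost everywhere and $\E(H_m(G)^2)=m!$. Hence
\begin{equation}\label{gauss}
\int x^{2m}\,d\gamma(x)=\E(G^{2m})-m!.
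\end{equation}
Let $\beta\ge1$ be the largest modulus of a zero of $H_m$, and set
$$
M=210\,\beta,\qquad p_k=(\sqrt2-1)\,2^{-k/2}\quad(k\ge1),
$$
so that $\sum_kp_k=1$.

Consider the following countable family of independent variables, which we call the \emph{basic variables}. For $t\in\Z$, $k\ge1$ and $0\le j<2^k$:
\begin{itemize}
\item $\zeta_{k,t}\in\{0,1\}$, with $\P(\zeta_{k,t}=1)=2^{-k}$;
\item $\xi_{k,t,j}$, with law $\gamma$;
\item $K_t$, with $\P(K_t=k)=p_k$, and $U_t$, uniform on $(0,1)$.
\end{itemize}
Let $\eta_t$ be the collection of the basic variables with time index $t$. The sequence $(\eta_t)$ is i.i.d., and it can be made real-valued by a Borel isomorphism. We denote by $\Lambda$ the set of indices $(k,t,j)$ of the variables $\xi$. For $x,y\in\R^\Lambda$ we use the usual notations $\|x\|_1$, $\|x\|_2$, $\|x\|_\infty$ and $\langle x,y\rangle$.

\medskip
\noindent{\it The blocks.}
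Fix $k\ge1$ and write $\ell=2^k$. We call $t$ a $k$-\emph{marker} if $\zeta_{k,t}=1$ and $\zeta_{k,t-i}=0$ for $1\le i<\ell$. Two $k$-markers are at distance at least $\ell$. Almost surely, for all $k$, the set of $k$-markers is unbounded in both directions; we work on this event. Let $\rho_k(t)$ be the largest $k$-marker not exceeding $t$, and
$$
s_k(t)=\rho_k(t)+\ell\,\big\lfloor (t-\rho_k(t))/\ell\big\rfloor .
$$
The level sets of $s_k$ are the $k$-\emph{blocks}. Thus, starting from a marker, time is cut into intervals of length $\ell$ until the next marker interrupts the last of them. The block starting at a marker always has length $\ell$, so two blocks of length less than $\ell$ are never adjacent. It follows that an interval of at most $\ell$ points meets at most three $k$-blocks.

Let $(h_{k,j})_{0\le j<\ell}$ be the orthonormal Haar basis of $\R^{\{0,\dots,\ell-1\}}$. It consists of the constant $\ell^{-1/2}$ and, for each dyadic interval $J$ with $|J|\ge2$, of the function equal to $|J|^{-1/2}$ on the left half of $J$, to $-|J|^{-1/2}$ on its right half, and to $0$ elsewhere. Define $w_{k,t}\in\R^\Lambda$ by
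$$
w_{k,t}\big(k,s_k(t),j\big)=h_{k,j}\big(t-s_k(t)\big)\qquad(0\le j<\ell),
$$
all the other coordinates being $0$. These vectors depend only on $\zeta$.

\begin{lemma}\label{blocks}
The family $(w_{k,t})_{k\ge1,\,t\in\Z}$ is orthonormal. If $I$ is an interval of at most $2^k$ points, then $\big\|\sum_{t\in I}w_{k,t}\big\|_1\le15\cdot2^{k/2}$.
\end{lemma}

\begin{proof}
Vectors associated with different values of $k$, or with different $k$-blocks, have disjoint supports. Within a block, orthonormality holds because the matrix $(h_{k,j}(i))_{i,j}$ is orthogonal.

Let $I'$ be a subinterval of $\{0,\dots,\ell-1\}$. The sum over $I'$ of the Haar function associated with $J$ has modulus at most $|J|^{1/2}/2$, and it vanishes unless $J$ meets $I'$ without being contained in it. There are at most two such $J$ of each length. Adding the contribution of the constant function, we get
\begin{equation}\label{haar}
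\sum_{j}\Big|\sum_{i\in I'}h_{k,j}(i)\Big|\le 2^{k/2}+\sum_{r=1}^k2^{r/2}\le5\cdot2^{k/2}.
\end{equation}
We apply this to each of the at most three blocks meeting $I$.
\end{proof}

\medskip
\noindent{\it The layers.}
For $k\ge1$ let $\psi_k=2^{-k}\big(\one_{[0,2^{k-1})}-\one_{[2^{k-1},2^k)}\big)$, and define
$$
v_{k,t}=\sum_{i}\psi_k(i)\,w_{k,t-i},\qquad v_t=\sum_{k\ge1}v_{k,t}.
$$

\begin{lemma}\label{layers}
For all $k\ge1$ and every interval $I$ of $n\ge1$ points,
\begin{equation}\label{l1}
\Big\|\sum_{t\in I}v_{k,t}\Big\|_1\le30\,n\,2^{-k/2}\min(1,2^k/n),
\qquad
\Big\|\sum_{t\in I}v_t\Big\|_1\le210\sqrt n .
\end{equation}
Moreover, the family $(v_t)_{t\in\Z}$ is orthonormal.
\end{lemma}

\begin{proof}
Lemma~\ref{blocks}, applied to both halves of the support of $\psi_k$, gives $\|v_{k,t}\|_1\le30\cdot2^{-k/2}$. This proves the first inequality when $n\le2^k$.

Next let $\Psi_k(i)=\sum_{r\le i}\psi_k(r)$ and $y_{k,t}=\sum_i\Psi_k(i)w_{k,t-i}$, so that $v_{k,t}=y_{k,t}-y_{k,t-1}$. The function $\Psi_k$ is a tent of height $1/2$ supported in $[0,2^k)$. Hence $\Psi_k=\int_0^{1/2}\one_{\{\Psi_k>z\}}\,dz$, where each set $\{\Psi_k>z\}$ is an interval of at most $2^k$ points. By Lemma~\ref{blocks}, $\|y_{k,t}\|_1\le\frac{15}2\,2^{k/2}$. By telescoping, $\|\sum_{t\in I}v_{k,t}\|_1\le15\cdot2^{k/2}$, which covers the case $n>2^k$. The second inequality follows from the first one and (\ref{sum}).

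By the orthonormality of the $w_{k,t}$,
$$
\langle v_t,v_{t+r}\rangle=\sum_{k\ge1}\sum_i\psi_k(i)\psi_k(i+r).
$$
For $k\ge0$ put $\phi_k=2^{-k}\one_{[0,2^k)}$ and $\Phi_k(r)=\sum_i\phi_k(i)\phi_k(i+r)$. The functions $\phi_k$ and $\psi_k$ are the half sum and the half difference of $\phi_{k-1}$ and $\phi_{k-1}(\cdot-2^{k-1})$. Therefore $\sum_i\psi_k(i)\psi_k(i+r)=\Phi_{k-1}(r)-\Phi_k(r)$. Since $0\le\Phi_k\le2^{-k}$, the series sums to $\Phi_0(r)=\one_{\{r=0\}}$.
\end{proof}

Now define
$$
V_{k,t}=\langle v_{k,t},\xi\rangle,\qquad V_t=\sum_{k\ge1}V_{k,t}=\langle v_t,\xi\rangle,\qquad T_n=\frac{V_1+\dots+V_n}{\sqrt n}.
$$
The construction commutes with time shifts and uses only the past. So $(V_{k,t})_{t}$ and $(V_t)_t$ are causal codings of $\eta$. By (\ref{l1}),
\begin{equation}\label{bound}
|V_{k,t}|\le Mp_k,\qquad\text{hence}\qquad|V_t|\le M,
\end{equation}
and also $|T_n|\le M$ for all $n$.

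\begin{lemma}\label{moments}
The mixed moments of $(V_t)_{t\in\Z}$ of order at most $2m-1$ are those of a sequence of independent standard normal variables. Moreover, with $\delta_0=m!\,210^{-2m}$,
$$
\E(T_n^{2m})\le\E(G^{2m})-\delta_0\qquad(n\ge1).
$$
\end{lemma}

\begin{proof}
We condition on $\zeta$, which is independent of $\xi$. Let $g=(g_\lambda)_{\lambda\in\Lambda}$ be a family of independent standard normal variables. Since $\|v_t\|_1<\infty$, the expectations of $\prod_{i=1}^r\langle v_{t_i},\xi\rangle$ and $\prod_{i=1}^r\langle v_{t_i},g\rangle$ can be expanded into absolutely convergent series. If $r\le2m-1$, these series agree term by term. By Lemma~\ref{layers} the variables $\langle v_t,g\rangle$ are independent and standard normal. This gives the first assertion.

Write $T_n=\langle x,\xi\rangle$. By Lemma~\ref{layers}, $\|x\|_2=1$ and $\|x\|_1\le210$, so $\|x\|_\infty\ge1/210$. In the expansions of order $2m$, the only terms which differ are those whose indices are all equal. By (\ref{gauss}),
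$$
\E(T_n^{2m}\,|\,\zeta)=\E(G^{2m})-m!\sum_{\lambda}x_\lambda^{2m}\le\E(G^{2m})-\delta_0 .
$$
It remains to average over $\zeta$.
\end{proof}

\begin{lemma}\label{length}
Let $R_k=2^k-\rho_k(-2^k)$. The event $\{R_k\le n\}$ and the variable $V_{k,0}\one_{\{R_k\le n\}}$ are determined by $\eta_{-n},\dots,\eta_0$, and $\P(R_k>n)\le8\min(1,2^k/n)$.
\end{lemma}

\begin{proof}
Put $\ell=2^k$. The variables $\eta_{-n},\dots,\eta_0$ determine the $k$-markers in $[\ell-n,0]$, and $R_k\le n$ means that one of these markers is at most $-\ell$. In that case they determine $s_k(t)\in[-n,0]$ for all $t\in(-\ell,0]$, and then $V_{k,0}$.

An interval of $\ell$ points contains at most one marker, so it contains one with probability $(1-1/\ell)^{\ell-1}\ge1/e$. These events are independent for the intervals $(-2\ell-2i\ell,\,-\ell-2i\ell]$, $i\ge0$. Hence $\P(R_k\ge2\ell+2q\ell)\le(1-1/e)^q$ for all integers $q\ge0$. Thus $\E(R_k)\le2\ell+2e\ell\le8\ell$, and Markov's inequality applies.
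\end{proof}

\medskip
\noindent{\it The sequence $X$.}
Let $u(x)=\one_{\{x>0\}}-\nu((0,\infty))$. Then $|u|\le1$, $\int u\,d\nu=0$, and
$$
b:=\int xu(x)\,d\nu(x)=\frac12\int|x|\,d\nu(x)\in(0,1/2].
$$
For $z\in[-1,1]$ let $\nu_z$ be the probability measure $(1+zu)\,\nu$, and let $Q(z,y)=\inf\{x:\nu_z((-\infty,x])\ge y\}$ be its quantile function. We define
\begin{equation}\label{X}
X_t=Q\Big(\frac{\varepsilon\,V_{K_t,t}}{M\,p_{K_t}},\,U_t\Big).
\end{equation}
This is meaningful by (\ref{bound}), and $X$ is a causal coding of $\eta$. Let $\mathcal G=\sigma(\zeta,\xi)$. Conditionally on $\mathcal G$ the $X_t$ are independent. Since $z\mapsto\nu_z$ is affine, the conditional law of $X_t$ is
\begin{equation}\label{cond}
\sum_{k\ge1}p_k\,\nu_{\varepsilon V_{k,t}/(Mp_k)}=\nu_{\varepsilon V_t/M}.
\end{equation}
In particular $\E(X_t|\mathcal G)=aV_t$, where
$$
a=\varepsilon b/M\in(0,\varepsilon/2].
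$$

\begin{lemma}\label{char}
For every $y\in\R$,
$$
\lim_{n\to\infty}\Big(\E\big(e^{iyS_n/\sqrt n}\big)-e^{-(1-a^2)y^2/2}\,\E\big(e^{iyaT_n}\big)\Big)=0 .
$$
\end{lemma}

\begin{proof}
Let $c=\int x^2u(x)\,d\nu(x)$. As $\tau\to0$ we have, uniformly in $z\in[-1,1]$,
\begin{align*}
\int e^{i\tau x}\,d\nu_z(x)&=1+ibz\tau-(1+cz)\frac{\tau^2}2+o(\tau^2)\\
&=\exp\Big(ibz\tau-(1+cz-b^2z^2)\frac{\tau^2}2+o(\tau^2)\Big).
\end{align*}
Take $\tau=y/\sqrt n$ and $z=\varepsilon V_t/M$, and multiply over $1\le t\le n$. By (\ref{cond}), $\E(e^{iyS_n/\sqrt n}|\mathcal G)$ is equal to
$$
\exp\bigg(iyaT_n-\frac{y^2}2\Big(1+\frac{c\varepsilon}{Mn}\sum_{t=1}^nV_t-\frac{a^2}n\sum_{t=1}^nV_t^2\Big)+o(1)\bigg).
$$
The sequence $(V_t)$ is bounded, stationary and ergodic, with mean $0$ and variance $1$. So the inner parenthesis tends to $1-a^2$ almost surely, and dominated convergence gives the result.
\end{proof}

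\noindent{\it Proof of Theorem~\ref{main}: properties (1), (2) and (3).}

\smallskip
(1) Let $t_1,\dots,t_r$ be distinct, $r\le2m-1$, and let $A_1,\dots,A_r$ be Borel sets. By (\ref{cond}),
$$
\P(X_{t_1}\in A_1,\dots,X_{t_r}\in A_r)=\E\prod_{i=1}^r\Big(\nu(A_i)+\frac{\varepsilon V_{t_i}}M\int_{A_i}u\,d\nu\Big).
$$
By Lemma~\ref{moments}, $\E\prod_{i\in F}V_{t_i}=0$ for every non-empty $F\subset\{1,\dots,r\}$. Hence the right-hand side equals $\prod_i\nu(A_i)$. This also shows that the marginal law is $\nu$.

\smallskip
(2) By (\ref{X}) and Lemma~\ref{length}, $R=R_{K_0}$ is a coding length. Since $K_0$ is independent of $\zeta$, (\ref{sum}) yields
$$
\P(R>n)\le8\sum_{k\ge1}p_k\min(1,2^k/n)\le56\,n^{-1/2}.
$$

\smallskip
(3) Fix a finite set $\mathcal B$ of basic variables. Replace them by independent copies, keep all the others, and let $X'$ be the resulting sequence. We claim that, almost surely, $X'_t=X_t$ for all but finitely many $t$.

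Choose $L$ such that the variables of $\mathcal B$ have time indices in $[-L,L]$ and, when they have one, a layer index $k\le L$. By causality $X'_t=X_t$ for $t<-L$. The layers $V_{k,\cdot}$ with $k>L$ are unchanged. For $k\le L$, the two configurations have the same $k$-markers in $(L+2^k,\infty)$. From the first of these markers on, the $k$-blocks coincide and start after time $L$, so the variables $\langle w_{k,t},\xi\rangle$ coincide. Therefore $V_{k,t}$ is unchanged for $t$ large enough, and the claim follows from (\ref{X}).

Now let $A=\{X\in D\}$ belong to the double tail, and put $A'=\{X'\in D\}$. For each $n$, $\one_A$ is a measurable function of $(X_t)_{|t|\ge n}$. As $X'$ has the law of $X$, $\one_{A'}$ is almost surely the same function of $(X'_t)_{|t|\ge n}$. Thus
$$
\P(A\triangle A')\le\P\big(\exists\,t:\ |t|\ge n,\ X_t\ne X'_t\big)\longrightarrow0 .
$$
Since $A'$ is independent of the variables of $\mathcal B$, so is $A$. This holds for every finite $\mathcal B$. Hence $A$ is independent of the $\sigma$-field generated by all the basic variables, and $\P(A)\in\{0,1\}$.

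Finally, the law of $X_0$ given $\mathcal G$ and $(X_t)_{t\ne0}$ is $\nu_{\varepsilon V_0/M}$. So its law given $(X_t)_{t\ne0}$ is $\nu_z$ for some random $z\in[-\varepsilon,\varepsilon]$.

\medskip
\noindent{\it Proof of Theorem~\ref{main}: properties (4) and (5).}

\smallskip
(4) Since $|T_n|\le M$, every subsequence has a further subsequence along which $T_n$ converges in law, with all its moments, to a variable $T$ such that $|T|\le M$. By Lemma~\ref{moments},
\begin{equation}\label{T}
\E(T^j)=\E(G^j)\quad(j\le2m-1),\qquad\E(T^{2m})\le\E(G^{2m})-\delta_0 .
\end{equation}
By Lemma~\ref{char}, along the same subsequence $S_n/\sqrt n$ converges in law to
$$
Z=aT+\sqrt{1-a^2}\,G,
$$
with $G$ independent of $T$. If $T$ were replaced by a standard normal variable, $Z$ would be standard normal. Comparing the two binomial expansions gives the stated moments, with $\delta=a^{2m}\delta_0$.

Suppose that $\nu$ has bounded support. Conditionally on $\mathcal G$, the variable $S_n-a\sqrt n\,T_n$ is a sum of $n$ independent, centered, uniformly bounded variables. By Hoeffding's inequality, each moment of $S_n/\sqrt n$ is bounded in $n$. The moments therefore converge along the subsequences above, and the last assertion follows.

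\smallskip
(5) The function $F(s,x)=\E|sx+\sqrt{1-s^2}\,G|$ is infinitely differentiable on $(-1,1)\times\R$, as is seen by writing it as an integral against a normal density. By Mehler's formula,
$$
F(s,x)=\sum_{r\ge0}c_rs^rH_r(x),\qquad c_r=\E\big(|G|H_r(G)\big)/r! .
$$
We have $c_0=\sqrt{2/\pi}$, and two integrations by parts give $c_r=\sqrt{2/\pi}\,H_{r-2}(0)/r!$ for $r\ge2$. As $H_{2m-2}(0)=(-1)^{m-1}(2m-3)!!$, the number $c_{2m}$ is negative when $m$ is even. By Taylor's formula, there is $C'>0$ depending only on $m$ such that
$$
\Big|F(s,x)-\sum_{r=0}^{2m}c_rs^rH_r(x)\Big|\le C's^{2m+1}\qquad(0\le s\le1/2,\ |x|\le M).
$$
By (\ref{T}), $\E H_r(T)=0$ for $1\le r\le2m-1$, and $\E H_{2m}(T)\le-\delta_0$. Consequently, every limit $Z$ obtained in (4) satisfies
$$
\E|Z|=\E F(a,T)\ge\sqrt{2/\pi}+a^{2m}\big(|c_{2m}|\delta_0-C'a\big).
$$
The right-hand side does not depend on the subsequence, and it exceeds $\sqrt{2/\pi}$ if $\varepsilon<\varepsilon_0(m):=|c_{2m}|\delta_0/C'$. Since $\E(S_n^2)=n$, the sequence $(S_n/\sqrt n)$ is uniformly integrable. So $\E|S_n|/\sqrt n$ tends to $\E|Z|$ along the corresponding subsequence, and (5) follows. \qed

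\section{Proof of Theorem~\ref{four}}\label{sec4}

For a sequence $Y=(Y_t)$ and $s\in[0,1]$, put $B_n^Y(s)=n^{-1/2}\int_0^{ns}Y_{\lceil r\rceil}\,dr$. This is the interpolated process of normalized sums.

\begin{lemma}\label{tight}
If $Y$ is stationary, centered and $4$-tuplewise independent, with $\E(Y_0^4)<\infty$, then
$$
\E\big((B_n^Y(s)-B_n^Y(s'))^4\big)\le3\,\E(Y_0^4)\,|s-s'|^2 ,
$$
and the laws of the $B_n^Y$ are tight in $\mathcal C([0,1])$.
\end{lemma}

\begin{proof}
For $s'\le s$ the increment is $n^{-1/2}\sum_tx_tY_t$, with $0\le x_t\le1$ and $\sum_tx_t=n(s-s')$. Its fourth moment is the same as for independent variables, so it is at most $3\,\E(Y_0^4)\,(n^{-1}\sum_tx_t^2)^2$. This gives the inequality, and tightness follows from Kolmogorov's criterion.
\end{proof}

\begin{lemma}\label{brown}
Let $Y$ be a bounded, centered, $4$-tuplewise independent coding such that $\Delta(n):=\E|Y_0-\E(Y_0|\mathcal F_n)|=o(n^{-1/2})$. Then $B_n^Y$ converges in law to $\|Y_0\|_2$ times a standard Brownian motion.
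\end{lemma}

\begin{proof}
By Lemma~\ref{tight} it is enough to identify the limit $B$ of a convergent subsequence. Let $J_1,\dots,J_r$ be closed subintervals of $[0,1]$ at mutual distances at least $3d>0$. Put $\widetilde Y_t=\E(Y_t\,|\,\eta_i:|i-t|\le dn)$. For $n$ large, the increments of $B_n^{\widetilde Y}$ over $J_1,\dots,J_r$ depend on disjoint sets of variables $\eta_i$, so they are independent. Moreover,
$$
\E\big\|B_n^Y-B_n^{\widetilde Y}\big\|_\infty\le\sqrt n\,\Delta(\lfloor dn\rfloor)\longrightarrow0 .
$$
Hence the increments of $B$ over $J_1,\dots,J_r$ are independent. By continuity of the paths, $B$ has independent increments.

By L\'evy's theorem \cite[Theorem 13.4]{Kal}, a continuous process with independent increments starting from $0$ is Gaussian. Lemma~\ref{tight} allows us to pass to the limit in the first two moments. This gives $\E(B(s))=0$ and $\E(B(s)^2)=s\,\E(Y_0^2)$.
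\end{proof}

\noindent{\it Proof of Theorem~\ref{four}.}
For $L\ge1$ let $f_L(x)=\max(-L,\min(x,L))-\mu_L$, where the constant $\mu_L$ makes $f_L(X_0)$ centered, and let $Y_t=f_L(X_t)$. We have $|f_L(x)-f_L(x')|\le2L\min(1,|x-x'|)$. Also, $\Delta(n)\le2\,\E|Y_0-Y'|$ for every integrable $\mathcal F_n$-measurable $Y'$. Therefore $\Delta(n)\le4L\,\theta(n)$, and Lemma~\ref{brown} applies to $Y$. By pairwise independence,
$$
\sup_{n\ge1}\ \sup_{s\in[0,1]}\E\big((B_n^X(s)-B_n^Y(s))^2\big)\le\E\big((X_0-f_L(X_0))^2\big),
$$
which tends to $0$ as $L\to\infty$, while $\|f_L(X_0)\|_2$ tends to $1$. So the finite-dimensional distributions of $B_n^X$ converge to those of the standard Brownian motion. In particular $S_n/\sqrt n$ converges in law to $G$. If $\E(X_0^4)<\infty$, Lemma~\ref{tight} applied to $X$ gives tightness. \qed

\section{Proof of Theorem~\ref{three}}\label{sec3}

We use the construction of Section~\ref{sec2}, with $\nu$ uniform on $\{-1,1\}$, $\varepsilon=1/2$, and the same markers and vectors $v_{k,t}$. Only the laws of $\xi$ and $K$, and the constant $M$, are changed. Put $q_k=2^{-(2\alpha-1)k}$, and let
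$$
\P\big(\xi_{k,t,j}=q_k^{-1/2}\big)=\P\big(\xi_{k,t,j}=-q_k^{-1/2}\big)=q_k/2,\qquad\P(\xi_{k,t,j}=0)=1-q_k .
$$
These variables have the first three moments of $G$, and $\E|\xi_{k,t,j}|=q_k^{1/2}$. Set
$$
M=30\sum_{k\ge1}2^{-(1-\alpha)k},\qquad p_k=30\cdot2^{-(1-\alpha)k}/M .
$$
By (\ref{l1}) we have $q_k^{-1/2}\|v_{k,t}\|_1\le Mp_k$. So the series $\langle v_t,\xi\rangle$ converges absolutely, with a deterministic bound, and (\ref{bound}) holds. The first assertion of Lemma~\ref{moments} with $m=2$, and Lemmas~\ref{length} and~\ref{char}, remain valid with the same proofs. As in the proof of property (1), the sequence $X$ defined by (\ref{X}) is a causal $3$-tuplewise independent sequence of symmetric signs.

Conditioning on $\zeta$ and using (\ref{l1}) and (\ref{sum}), we obtain
$$
\E|T_n|\le30\sqrt n\,\sum_{k\ge1}2^{-\alpha k}\min(1,2^k/n)\le30\,C_\alpha\,n^{1/2-\alpha}\longrightarrow0 .
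$$
By Lemma~\ref{char}, $S_n/\sqrt n$ converges in law to $\sigma G$, with $\sigma=\sqrt{1-a^2}\in(0,1)$.

It remains to bound $\theta(n)$. Let $Y=X_0$ on $\{R_{K_0}\le n\}$ and $Y=Q(0,U_0)$ elsewhere. By Lemma~\ref{length}, $Y$ is $\mathcal F_n$-measurable. For $z\in[-1,1]$ we have $\P(Q(z,U_0)\ne Q(0,U_0))=|z|/4$. Moreover, $R_k$ is a function of $\zeta$, and $\E\big(|V_{k,0}|\,\big|\,\zeta\big)\le30\cdot2^{-\alpha k}$ by (\ref{l1}). Since $M\ge1$, Lemma~\ref{length} and (\ref{sum}) give
\begin{align*}
\theta(n)\le\P(X_0\ne Y)&\le\sum_{k\ge1}\E\big(|V_{k,0}|\one_{\{R_k>n\}}\big)\\
&\le240\sum_{k\ge1}2^{-\alpha k}\min(1,2^k/n)\le240\,C_\alpha\,n^{-\alpha}.
\end{align*}
This ends the proof. \qed

\end{document}
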